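\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,palatino}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\No}{\mathbb{N}_0}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Multi-parameter representation under the Dini condition]{Multi-parameter Representation Theorem under the Dini Condition}
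\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a singular integral operator in any number of parameters which satisfies the $T1$ assumptions is an average of norm convergent sums of generalized dyadic shifts as soon as its kernels satisfy the Dini condition. This gives a multi-parameter $T1$ theorem, with estimates for all product $A_p$ weights, under a regularity hypothesis which we show to be optimal. At the same regularity, we prove that $L^2$ boundedness alone implies the weighted estimates, and that the $T1$ assumptions characterize the boundedness of all partial adjoints. Earlier results required H\"older kernels (Ou), an additional factor $\log^{1/2}$ in the Dini condition in two parameters (Airta, Martikainen and Vuorinen), or a single parameter (Li).
\end{abstract}

\maketitle

\section{Introduction}

Singular integrals on product spaces were studied by R.~Fefferman and Stein \cite{FS} in the convolution case, and in general by Journ\'e \cite{Jo}, who extended to them the $T1$ theorem of \cite{DJ}. Their weighted theory is due to R.~Fefferman \cite{Fe}. Much of the later work rests on dyadic representation. Hyt\"onen \cite{Hy} wrote a general Calder\'on--Zygmund operator as an average of sums of dyadic shifts, Martikainen \cite{Ma} did so in two parameters, and Ou \cite{Ou} in any number of parameters. These three theorems assume H\"older continuous kernels.

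One would like to know how much smoothness is really needed. For a modulus of continuity $\omega$, consider the conditions
\[
\mathrm{Dini}_\alpha:\qquad \int_0^1\omega(t)\Big(1+\log\frac1t\Big)^\alpha\,\frac{dt}{t}<\infty .
\]
For a long time the one-parameter $T1$ theorem was known only for $\alpha\ge1/2$, by work of Figiel \cite{Fi} and Deng, Yan and Yang \cite{DYY}. Grau de la Herr\'an and Hyt\"onen \cite{GH} proved a representation theorem at this threshold. Airta, Martikainen and Vuorinen \cite{AMV} obtained a bi-parameter representation and weighted estimates under $\mathrm{Dini}_{1/2}$ in each parameter, which to our knowledge is the weakest modulus condition reached so far in the product $T1$ theory. Very recently, K.~Li \cite{Li} proved the one-parameter $T1$ theorem under the Dini condition $\alpha=0$. Using Fourier multipliers, he splits the operator into one with a smooth kernel and an error which is bounded on $L^2$.

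Two difficulties arise in product spaces. The first is that in one parameter an $L^2$ bound is all one needs: the $L^\infty\to BMO$ estimate, which \cite{Li} uses to pass the $T1$ assumptions to the smooth part, and the weighted estimates then follow from the standard theory of Dini kernels. We know of no such theory in several parameters, where even sparse domination breaks down \cite{BCOR}. Weights therefore have to be present in the argument from the start. The second is that correction terms in some variables occur together with paraproducts in others, and the resulting symbols must be controlled in the product BMO space of all these variables jointly.

This paper makes three contributions. First, we prove the $n$-parameter representation theorem under the Dini condition (Theorem \ref{Repre}). The coefficients are summable and the shifts are uniformly bounded on $L^p(w)$ for every product $A_p$ weight, so a weighted $T1$ theorem follows (Corollary \ref{Cor}). The modulus need not be a product of one-variable moduli. The representation appears to be new even for $n=1$, and the $T1$ theorem for every $n\ge2$. Second, we extend the boundedness theorems of Journ\'e and Fefferman to Dini kernels: an $L^2$ bounded operator in the class is bounded on all these weighted spaces, whether or not its partial adjoints are bounded (Theorem \ref{JF}). This also gives the converse of the $T1$ theorem (Corollary \ref{iff}). Third, we show that no subadditive modulus which fails the Dini condition can be allowed (Proposition \ref{sharp}).

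Several ideas are borrowed. We start from the expansion over pairs of cubes of equal size of \cite{BCR,Fi}, in the form used in \cite{GH,AMV,Hy2}. Grouping scales into blocks of geometrically growing length, and correcting by paraproducts with bounded symbols, are the two key devices of \cite{Li}; we use martingale versions of both. Paraproducts are estimated by the usual hybrid square/maximal functions, as in \cite{HPW}. The reduction to a perfect dyadic operator in section \ref{bounded} is modeled on the one-parameter result of Auscher and Yang \cite{AY}. Our task is to arrange the one-parameter decomposition so that its tensor powers can be controlled by a single estimate, Lemma \ref{atom}. This lets us treat all $n$ at once.

The class of operators is defined in sections \ref{Assump} and \ref{remark}. The representation theorem is stated in section \ref{theorem} and proved in section \ref{proof}. Section \ref{bounded} deals with $L^2$ bounded operators, and section \ref{necessity} with the necessity of the Dini condition.

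\section{A class of $n$-parameter singular integrals with Dini kernels}\label{Assump}

We work in $\R^{\vec d}=\R^{d_1}\times\cdots\times\R^{d_n}$, with the maximum norm on each factor, and write $[n]=\{1,\dots,n\}$. Cubes are half-open and parallel to the axes, and a rectangle is a product of cubes. Let $\F_i$ be the linear span of the indicators of cubes in $\R^{d_i}$, and $\F=\bigotimes_i\F_i$. By an operator $T$ we mean a bilinear form $\pair{Tf}{g}$ on $\F\times\F$ such that $\pair{T\chi_R}{\chi_{R'}}$ depends continuously on the centers and side lengths of the rectangles $R,R'$. This qualitative requirement takes the place of continuity on smooth test functions. We encode $T$ by the linear functional
\[
\Lambda\Big(\bigotimes_{i=1}^n(f_i\otimes g_i)\Big):=\pair{T(f_1\otimes\cdots\otimes f_n)}{g_1\otimes\cdots\otimes g_n},
\]
where $f_i\otimes g_i$ is the function $f_i(y_i)g_i(x_i)$ on $\R^{2d_i}$. The \emph{partial adjoints} of $T$, including $T$ itself, arise by exchanging $f_i$ and $g_i$ for $i$ in a subset of $[n]$.

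A \emph{modulus} is a function $\omega:(0,1]^n\to(0,1]$, nondecreasing in each variable, with $\omega(1,\dots,1)=1$. It is a \emph{Dini modulus} if
\[
[\omega]:=\sum_{k\in\No^n}\omega(2^{-k})<\infty,\qquad 2^{-k}:=(2^{-k_1},\dots,2^{-k_n}).
\]
For $\omega(t)=\prod_i\omega_i(t_i)$ this says exactly that $\int_0^1\omega_i(t)\,dt/t<\infty$ for each $i$. Until section \ref{necessity}, $\omega$ is a Dini modulus.

For $\sigma_i=(\sigma_i^j)_{j\in\mathbb Z}\in(\{0,1\}^{d_i})^{\mathbb Z}$, let $\D_i$ consist of the cubes $I+\sum_{j:2^{-j}<\ell(I)}2^{-j}\sigma_i^j$, where $I$ is a standard dyadic cube. A \emph{grid} is a product $\D=\D^\sigma=\prod_i\D_i$, and $\D_S=\prod_{i\in S}\D_i$ for $S\subset[n]$. We write $I^{(r)}$ for the $r$-th ancestor of $I$, $\ave{f}_I$ for the average of $f$ on $I$, and $h_I$ for the $L^2$ normalized cancellative Haar functions. The sum over the $2^{d_i}-1$ Haar functions of a cube is always suppressed; thus $\Delta_If=\pair{f}{h_I}h_I$ is the martingale difference. For $R\in\D_S$ let $h_R=\bigotimes_{i\in S}h_{R_i}$. The product Carleson norm of a sequence $c=(c_R)_{R\in\D_S}$ is
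\[
\|c\|_{\Car}:=\sup_\Omega\Big(\frac1{|\Omega|}\sum_{R\subset\Omega}|c_R|^2\Big)^{1/2},
\]
where $\Omega$ runs over the finite unions of rectangles of $\D_S$. This is the dyadic product BMO norm of $\sum c_Rh_R$. If $S=\emptyset$, then $c$ is a number and $\|c\|_{\Car}=|c|$. Finally, for $\eps\in\{0,1\}^S$ put
\[
\tau_I^0:=1\otimes h_I,\qquad \tau_I^1:=h_I\otimes1,\qquad \tau_R^\eps:=\bigotimes_{i\in S}\tau_{R_i}^{\eps_i}.
\]
The action of $\Lambda$ on such factors is explained in section \ref{remark}.

\subsection{Full and partial kernels}\label{kernel}

An \emph{admissible difference} $\partial_i$ of size $t_i$ at $(x_i,y_i)$ is one of the following: the identity, with $t_i=1$; the map $F\mapsto F(x_i,y_i)-F(x_i',y_i)$, with $t_i=|x_i-x_i'|/|x_i-y_i|\in(0,1/2]$; or the analogous difference in $y_i$.

We require the following for every grid, every partition $[n]=V\cup W\cup S$ with $V\ne\emptyset$, every $Q\in\D_W$ and every $\eps\in\{0,1\}^S$. There are measurable functions $K_R(x,y)$, $R\in\D_S$, of the variables $x_i\neq y_i$, $i\in V$, such that
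\[
\Lambda(\chi_{I\times J}\otimes\chi_{Q\times Q}\otimes\tau_R^\eps)=\int_J\int_IK_R(x,y)\,dy\,dx
\]
whenever $I,J\in\D_V$ satisfy $\ell(I_i)=\ell(J_i)$ and $I_i\ne J_i$ for all $i\in V$. Moreover, for all admissible differences,
\begin{equation}\label{K}
\Big\|\Big(\Big(\prod_{i\in V}\partial_i\Big)K_R(x,y)\Big)_{R\in\D_S}\Big\|_{\Car}\le A\,|Q|\,\omega(t)\prod_{i\in V}\frac1{|x_i-y_i|^{d_i}},
\end{equation}
where $t_i=1$ for $i\notin V$, and $|Q|=1$ if $W=\emptyset$. The case $V=[n]$ is the full kernel assumption, and the others are the partial kernel assumptions.

\begin{defn}
An operator with these properties is an \emph{$n$-parameter $\omega$-SIO} with constant $A$. It is an \emph{$n$-parameter $\omega$-CZO} if in addition all its partial adjoints are bounded on $L^2$.
\end{defn}

\subsection{BMO/WBP}\label{BMOWBP}

These are the conditions corresponding to $V=\emptyset$. We say that $T$ satisfies the \emph{BMO/WBP assumptions} with constant $A$ if for every grid, every partition $[n]=W\cup S$, every $Q\in\D_W$ and every $\eps\in\{0,1\}^S$,
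\begin{equation}\label{B}
\big\|\big(\Lambda(\chi_{Q\times Q}\otimes\tau_R^\eps)\big)_{R\in\D_S}\big\|_{\Car}\le A|Q|.
\end{equation}
For $S=\emptyset$ this is the weak boundedness property $|\pair{T\chi_Q}{\chi_Q}|\le A|Q|$. For $W=\emptyset$ it says that each partial adjoint maps $1$ into product BMO.

These assumptions follow the scheme of \cite{Ma,Ou}. In \cite{Ou} one has $\omega(t)=\prod_it_i^\delta$, each $K_R$ satisfies the size and H\"older estimates with its own constant $C_R$, and $\|(C_R)\|_{\Car}\lesssim|Q|$. This implies \eqref{K}, so the operators in the representation theorem of \cite{Ou} satisfy our hypotheses.

Implicit constants below depend only on $\vec d$, and also on $p$ and $w$ in $L^p(w)$ estimates, unless we say otherwise.

\section{Atoms and the meaning of the BMO assumptions}\label{remark}

Consider one variable, and drop the index $i$. A \emph{pair} is a set $P=I\times J$, where $I,J$ are cubes of the grid with the same side length $\ell(P)$. The pairs form a dyadic grid in $\R^{2d}$. We call $P$ \emph{diagonal} if $I=J$, and \emph{near} if $\operatorname{dist}(I,J)=0$. It is a \emph{Whitney pair} if it is not near but its parent is; then $\ell(P)\le|x-y|\le4\ell(P)$ on $P$. Near pairs and Whitney pairs are together called \emph{roots}.

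A pair which is not near lies in exactly one Whitney pair, and its \emph{depth} is the number of generations between the two. Near pairs have depth $0$. For a given $J$ there are $O(2^{kd})$ pairs $I\times J$ of depth $k$.

An \emph{atom of order $k$} on a root $P=I\times J$ is a finite linear combination $u$ of indicators of pairs contained in $P$, such that $\|u\|_1\le|I|$ and
\begin{itemize}
\item if $P$ is near, then $k=0$ and $u$ is constant on the children of $P$;
\item if $P$ is a Whitney pair and $k\ge1$, then $u$ has integral zero on every pair of depth $k$ in $P$.
\end{itemize}
The atoms of a given order on a given root form an absolutely convex set.

\begin{lem}\label{atom}
Let $S\subset[n]$, and suppose that \eqref{K} and \eqref{B} hold for this $S$. For $i\notin S$ let $u_i$ be an atom of order $k_i$ on a root $P_i=I_i\times J_i$, and let $k_i=0$ for $i\in S$. Then
\[
\Big\|\Big(\Lambda\Big(\bigotimes_{i\notin S}u_i\otimes\tau_R^\eps\Big)\Big)_{R\in\D_S}\Big\|_{\Car}\lesssim A\,\omega(2^{-k}).
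\]
If at least one $P_i$ is not diagonal, then \eqref{B} is not needed.
\end{lem}

\begin{proof}
An atom on a near root is a combination of the indicators of its $4^{d_i}$ children, with coefficients $O(|I_i|^{-1})$. So we may assume that each such $u_i$ is $|I_i|^{-1}$ times the indicator of one child. Let $W$ be the set of those $i$ for which this child is diagonal, and $V=[n]\setminus(W\cup S)$. If $V=\emptyset$, which is possible only when all $P_i$ are diagonal, we apply \eqref{B}. Otherwise the quantity to be estimated is
\[
\prod_{i\in W}|I_i|^{-1}\iint K_R(x,y)\prod_{i\in V}u_i(y_i,x_i)\,dy\,dx .
\]

For each $i$ with $k_i\ge1$, let $(y_i',x_i')$ be the center of the pair of depth $k_i$ containing $(y_i,x_i)$. By the cancellation of $u_i$ we may apply to $K_R$, in the $i$-th variable, the operation
\[
F\mapsto[F(x_i,y_i)-F(x_i',y_i)]+[F(x_i',y_i)-F(x_i',y_i')].
\]
Each bracket is an admissible difference of size at most $2^{-k_i}$ at a point of $P_i$. By Minkowski's inequality and \eqref{K}, the Carleson norm is
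\[
\lesssim A\,\omega(2^{-k})\prod_{i\in V}\iint\frac{|u_i(y_i,x_i)|}{|x_i-y_i|^{d_i}}\,dy_i\,dx_i.
\]
Each integral is $O(1)$. For a Whitney root this follows from $\|u_i\|_1\le|I_i|$. For a near root it follows from $\int_{I'}\int_{J'}|x-y|^{-d}\lesssim|I'|$, valid for disjoint cubes of equal size.
\end{proof}

In particular, if $u$ is supported on a pair $I\times J$ of depth $k$, is constant on its children and has integral zero, then
\begin{equation}\label{single}
u=2^{-kd}\,\frac{\|u\|_1}{|I|}\cdot(\text{an atom of order }k).
\end{equation}

The assumptions with $S=\emptyset$ do not involve the function $1$. Given these, we define $\Lambda$ on tensors containing factors $\tau_J^0$, $\tau_J^1$ by substituting
\[
\tau_J^0=\sum_{I:\,\ell(I)=\ell(J)}\chi_I\otimes h_J,\qquad \tau_J^1=\sum_{I:\,\ell(I)=\ell(J)}h_J\otimes\chi_I
\]
and summing term by term. The remaining factors are always combinations of indicators of pairs, hence of atoms of order $0$. By \eqref{single} and Lemma \ref{atom} with $S=\emptyset$, the series is dominated by a multiple of $\sum_k\omega(2^{-k})$, so it converges absolutely. The near pairs contribute $\chi_{3J}$ and the others $\chi_{(3J)^c}$, so this is the usual definition.

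\section{The representation theorem}\label{theorem}

A \emph{generalized dyadic shift} of complexity $(N_1,\dots,N_n)$ in a grid $\D$ is an operator $\Sh$ with $\|\Sh\|_{L^2\to L^2}\le1$ of the form
\[
\pair{\Sh f}{g}=\sum_{L\in\D}\int_L\int_La_L(x,y)f(y)g(x)\,dy\,dx,\qquad |a_L|\le\frac1{|L|},\qquad f,g\in\F,
\]
where $a_L$ is constant in $x_i$ and in $y_i$ on the $N_i$-th generation descendants of $L_i$. It is \emph{cancellative in the $i$-th variable} if $\int_{L_i}a_L\,dx_i=\int_{L_i}a_L\,dy_i=0$ for all $L$. This is the $n$-parameter version of the generalized shifts of \cite{HPTV}. The shifts of \cite{Ma,Ou} are the case in which the Haar functions making up $a_L$ come from one generation in each $x_i$ and one in each $y_i$.

Let $\mathbb E_\sigma$ be the expectation when all $\sigma_i^j$ are independent and uniformly distributed. By $A_p$ we mean the Muckenhoupt class defined with rectangles. Set $k_m=2^m-1$ for $m\in\No$, and for $m\in\No^n$ set
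\[
\omega_m:=\omega(2^{-k_{m_1}},\dots,2^{-k_{m_n}}),\qquad \lambda_m:=\omega_m\prod_{i=1}^nk_{m_i+1}.
\]
For an integer $m\ge1$ the interval $(k_{m-1},k_m]$ contains $2^{m-1}\ge k_{m+1}/4$ integers. Since $\omega$ is monotone,
\begin{equation}\label{lambda}
\sum_{m\in\No^n}\lambda_m\le4^n[\omega].
\end{equation}

\begin{thm}\label{Repre}
Let $\omega$ be a Dini modulus, and let $T$ be an $n$-parameter $\omega$-SIO satisfying the BMO/WBP assumptions, all with constant $A$. There are generalized dyadic shifts $\Sh_\sigma^m$ in $\D^\sigma$, of complexity $(k_{m_i+1}+2)_{i=1}^n$, and a constant $C=C(\vec d\,)$ such that
\[
\pair{Tf}{g}=CA\;\mathbb E_\sigma\sum_{m\in\No^n}\lambda_m\pair{\Sh_\sigma^mf}{g},\qquad f,g\in\F.
\]
The shift $\Sh^m_\sigma$ is cancellative in every variable $i$ with $m_i>0$. Moreover,
\[
\sup_{m,\sigma}\|\Sh_\sigma^m\|_{L^p(w)\to L^p(w)}\le C(\vec d,p,w),\qquad1<p<\infty,\quad w\in A_p.
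\]
\end{thm}

No a priori boundedness of $T$ is assumed. Together with \eqref{lambda}, the theorem gives the following.

\begin{cor}\label{Cor}
Under the same hypotheses, $\|T\|_{L^p(w)\to L^p(w)}\lesssim A[\omega]$ for all $1<p<\infty$ and $w\in A_p$.
\end{cor}

The hypotheses are invariant under taking partial adjoints, so these obey the same bound.

\section{Proof of Theorem \ref{Repre}}\label{proof}

We expand $\pair{Tf}{g}$ in one grid and group the terms into blocks. A block of level $m$ has norm $O(A\omega_m)$, and summing all blocks of that level costs the factor $\prod_ik_{m_i+1}$. This already proves that $T$ is bounded. Random grids enter only at the end, to turn sums of blocks into shifts.

\subsection{Weights and paraproducts}

For $Z\subset[n]$, let $M_Z$ be the strong maximal operator in the variables of $Z$, and let $s_Zf=(\sum_{R\in\D_Z}|\pair{f}{h_R}|^2\chi_R/|R|)^{1/2}$, the pairing being taken in those variables. We omit the subscript when $Z=[n]$. We use the following standard facts for $1<p<\infty$ and $w\in A_p$; see \cite{GR,CMP,Wi}.
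\begin{itemize}
\item[(W1)] In each variable, $w$ is a one-parameter $A_p$ weight, uniformly for almost all values of the other variables. Also $w\in A_r$ for some $1<r<p$. A one-parameter $A_p$ weight is doubling, and for some $\eta>0$ it satisfies $w(E)\lesssim(|E|/|L|)^\eta w(L)$ for subsets $E$ of a cube $L$.
\item[(W2)] (Extrapolation.) Let $1\le p_0<\infty$. If a family of pairs $(F,G)$ satisfies $\|F\|_{L^{p_0}(v)}\lesssim\|G\|_{L^{p_0}(v)}$ for all $v\in A_{p_0}$, with constants controlled by the $A_{p_0}$ characteristic, then $\|F\|_{L^p(w)}\lesssim\|G\|_{L^p(w)}$.
\item[(W3)] $M_Z$ is bounded on $L^p(w)$ and on $L^p(w;\ell^2)$.
\item[(W4)] $\|s_Zf\|_{L^p(w)}\approx\|f\|_{L^p(w)}$ for $f\in L^2$, uniformly in the grid. In one parameter and for $p=2$, equivalently, $\sum_L\|\Delta_Lf\|_{L^2(w)}^2\approx\|f\|_{L^2(w)}^2$.
\end{itemize}
The product forms of (W3) and (W4) follow from the one-parameter case $p=2$ by iteration and (W2).

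Put $h_I^1=h_I$, $h_I^0=\chi_I/|I|$, and $h_R^\eps=\bigotimes_{i\in Z}h_{R_i}^{\eps_i}$ for $\eps\in\{0,1\}^Z$. With $Z_j=\{i\in Z:\eps_i=j\}$, define
\[
H^\eps f:=\Big(\sum_{R\in\D_{Z_1}}\big[M_{Z_0}(h_R\otimes\pair{f}{h_R})\big]^2\Big)^{1/2}.
\]
By (W3) and (W4), $H^\eps$ is bounded on $L^2(\R^{\vec d},w)$ for $w\in A_2$. The next lemma is a well-known consequence of the $H^1$--$BMO$ duality argument of \cite{CF}.

\begin{lem}\label{para}
For functions $\varphi,\psi$ of the variables in $Z$,
\[
\sum_{R\in\D_Z}|c_R\pair{\varphi}{h_R^\eps}\pair{\psi}{h_R^{1-\eps}}|\lesssim\|c\|_{\Car}\int H^\eps\varphi\cdot H^{1-\eps}\psi .
\]
\end{lem}

\begin{proof}
It suffices to consider finitely many $R$. Let $a_R=\pair{\varphi}{h_R^\eps}\pair{\psi}{h_R^{1-\eps}}$ and $F=(\sum|a_R|^2\chi_R/|R|)^{1/2}$. Bounding averages by maximal functions gives $F\le H^\eps\varphi\cdot H^{1-\eps}\psi$. Let $\Omega_j=\{F>2^j\}$, and let $\cR_j$ consist of those $R$ with $|R\cap\Omega_j|>|R|/2\ge|R\cap\Omega_{j+1}|$. Their union $O_j$ has measure $\lesssim|\Omega_j|$ by the strong maximal theorem, and
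\[
\sum_{R\in\cR_j}|a_R|^2\le2\int_{O_j\setminus\Omega_{j+1}}F^2\lesssim4^j|\Omega_j|.
\]
By Cauchy--Schwarz, $\sum|c_Ra_R|\lesssim\|c\|_{\Car}\sum_j2^j|\Omega_j|\lesssim\|c\|_{\Car}\|F\|_1$.
\end{proof}

\subsection{Expansion in a fixed grid}

In one variable, let $E_j$ be the conditional expectation on the cubes of side $2^{-j}$. The martingale difference of $f\otimes g$ on a pair $P=I\times J$ is
\[
\Delta_P(f\otimes g)=\Delta_If\otimes\Delta_Jg+\ave{f}_I\,\chi_I\otimes\Delta_Jg+\ave{g}_J\,\Delta_If\otimes\chi_J .
\]
Define
\begin{equation}\label{UP}
\begin{split}
U_P(f,g)&:=\Delta_P(f\otimes g)-\ave{f}_J\,\chi_I\otimes\Delta_Jg-\ave{g}_I\,\Delta_If\otimes\chi_J,\\
U_{L,\eps}(f,g)&:=\pair{f}{h_L^\eps}\pair{g}{h_L^{1-\eps}}\,\tau_L^\eps\qquad(L\text{ a cube},\ \eps\in\{0,1\}).
\end{split}
\end{equation}
Note that $U_P(f,g)$ depends only on the averages of $f$ and $g$ on the children of $I$ and $J$. It does not change if a constant is added to $f$, or to $g$, on $I\cup J$.

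\begin{lem}\label{expand}
Assume \eqref{K} and \eqref{B} for $S=\emptyset$, and let $f=\bigotimes f_i$, $g=\bigotimes g_i$ belong to $\F$. Let each $\alpha_i$ run over all pairs $P$ and all $(L,\eps)$ in the $i$-th variable. Then
\[
\sum_{\alpha_1,\dots,\alpha_n}\Lambda\Big(\bigotimes_iU_{\alpha_i}(f_i,g_i)\Big)=\lim_{N\to\infty}\pair{TE_Nf}{E_Ng},
\]
where $E_N$ acts in all variables. The series converges absolutely.
\end{lem}

\begin{proof}
Insert the series defining $\tau_L^\eps$. In each variable we obtain terms $u$ attached to pairs $I\times J$, boundedly many for each pair. They have the forms $\Delta_If_i\otimes\Delta_Jg_i$, $\ave{f_i}_L\chi_I\otimes\Delta_Jg_i$ and $\ave{g_i}_L\Delta_If_i\otimes\chi_J$, with $L\in\{I,J\}$. The sum of $2^{-kd_i}\|u\|_1/|I|$ over the pairs of side $2^{-j}$ and depth $k$ is
\[
\lesssim\|E_{j+1}f_i\|_\infty\|(E_{j+1}-E_j)g_i\|_1+\|(E_{j+1}-E_j)f_i\|_1\|E_{j+1}g_i\|_\infty\le C(f_i,g_i)2^{-|j|}.
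\]
Indeed, for $j\ge0$ the differences are bounded and supported within $2^{-j}$ of the boundaries of finitely many fixed cubes, while for $j<0$ the $L^\infty$ norms are $O(2^{jd_i})$. By \eqref{single} and Lemma \ref{atom}, the fully expanded series is absolutely bounded by $C(f,g)A[\omega]$.

We may therefore rearrange. The terms coming from $U_{L,\eps}$ cancel the two corrections in $U_P$, and the $\Delta_P$ telescope. Thus the generations $-N'\le j<N$ contribute
\[
\Lambda\Big(\bigotimes_i\big(E_Nf_i\otimes E_Ng_i-E_{-N'}f_i\otimes E_{-N'}g_i\big)\Big).
\]
For large $N'$, the function $E_{-N'}f_i\otimes E_{-N'}g_i$ is a combination of at most $4^{d_i}$ atoms on near roots, with coefficients at most $2^{-N'd_i}\|f_i\|_1\|g_i\|_1$. By Lemma \ref{atom} all terms containing it vanish as $N'\to\infty$. Now let $N\to\infty$.
\end{proof}

The limit in Lemma \ref{expand} equals $\pair{Tf}{g}$ if $f,g$ belong to $\F(\D):=\operatorname{span}\{\chi_R:R\in\D\}$. If $T$ is bounded on $L^2$, this is true for all $f,g\in\F$.

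\subsection{Blocks}

In one variable, a \emph{block} of level $m$ is given by a root $P=I\times J$ and an integer $m\ge0$, with $m=0$ if $P$ is near. It is the collection $\beta$ of all pairs in $P$ which lie $k$ generations below $P$ for some $k_m\le k<k_{m+1}$. The blocks partition the set of all pairs. Let $U_\beta=\sum_{P'\in\beta}U_{P'}$.

Let $\D_\beta^0$ and $\D_\beta^1$ be the sets of subcubes of $J$ and of $I$, respectively, in this same range of generations. Put $\tau_{\beta,L}^0=\chi_I\otimes h_L$ and $\tau_{\beta,L}^1=h_L\otimes\chi_J$. Summing \eqref{UP} gives
\begin{equation}\label{three}
U_\beta=U_\beta^a-U_\beta^0-U_\beta^1,
\end{equation}
where
\[
U_\beta^a(f,g)=\sum_{P'\in\beta}\Delta_{P'}(f\otimes g),\qquad
U_\beta^\eps(f,g)=\sum_{L\in\D_\beta^\eps}\pair{f}{h_L^\eps}\pair{g}{h_L^{1-\eps}}\,\tau_{\beta,L}^\eps .
\]

We express these through atoms, without any loss in the length of the block. Write $\bar\chi_E=\chi_E/|E|$. Let $P_k(z)$, $I_k(v)$, $J_k(v)$ be the $k$-th generation descendants of $P$, $I$, $J$ containing the indicated point, and set
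\begin{align*}
a_z&=|I|\,\big(\bar\chi_{P_{k_{m+1}}(z)}-\bar\chi_{P_{k_m}(z)}\big),&&z\in P,\\
b_v^0&=\chi_I\otimes\big(\bar\chi_{J_{k_{m+1}}(v)}-\bar\chi_{J_{k_m}(v)}\big),&&v\in J,\\
b_v^1&=\big(\bar\chi_{I_{k_{m+1}}(v)}-\bar\chi_{I_{k_m}(v)}\big)\otimes\chi_J,&&v\in I,
\end{align*}
with $b_v^\eps=0$ for other $v$. Each of these is twice an atom of order $k_m$ on $P$. They are the kernels of differences of conditional expectations, and so
\begin{equation}\label{repro}
U_\beta^a(f,g)=\frac1{|I|}\int_P(f\otimes g)(z)\,a_z\,dz,\qquad
\tau_{\beta,L}^\eps=\int h_L(v)\,b_v^\eps\,dv\quad(L\in\D_\beta^\eps).
\end{equation}
Both integrals are really finite sums.

In $n$ parameters, let $S\subset[n]$, $\eps\in\{0,1\}^S$, and let $\beta=(\beta_i)_{i\notin S}$ be a tuple of blocks. Its level $m(\beta)\in\No^n$ consists of the levels of the $\beta_i$, with $m_i=0$ for $i\in S$. Define, first for tensor products and then by bilinearity on $\F\times\F$,
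\[
B_\beta^\eps(f,g):=\sum_{R\in\D_S}\Lambda\Big(\bigotimes_{i\notin S}U_{\beta_i}(f_i,g_i)\otimes\bigotimes_{i\in S}U_{R_i,\eps_i}(f_i,g_i)\Big).
\]
Lemma \ref{expand} now reads
\begin{equation}\label{sumB}
\pair{Tf}{g}=\sum_{S,\eps}\sum_\beta B_\beta^\eps(f,g),\qquad f,g\in\F(\D).
\end{equation}

\subsection{Estimate of one block}

\begin{prop}\label{one}
If $w\in A_2$ and $m(\beta)=m$, then
\[
|B_\beta^\eps(f,g)|\lesssim A\,\omega_m\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})},\qquad f,g\in\F.
\]
\end{prop}

\begin{proof}
Use \eqref{three} in each variable $i\notin S$, and consider one of the at most $3^n$ resulting terms. Let $X$ be the set of variables in which $U^a$ was chosen. In the remaining ones, which form a set $Y$, some $U^{\eps_i}$ was chosen. This extends $\eps$ to $Z=Y\cup S$. Let $I_X$ and $J_X$ be the products over $i\in X$ of the cubes forming the roots. By \eqref{repro}, our term is, up to sign,
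\begin{equation}\label{term}
\frac1{|I_X|}\int_{J_X}\int_{I_X}\sum_{L\in\D_Y}\sum_{R\in\D_S}c_{L\times R}(y,x)\pair{f(y,\cdot)}{h_{L\times R}^\eps}\pair{g(x,\cdot)}{h_{L\times R}^{1-\eps}}\,dy\,dx .
\end{equation}
Here $c_{L\times R}=0$ unless $L_i\in\D_{\beta_i}^{\eps_i}$ for all $i\in Y$, in which case
\[
c_{L\times R}(y,x)=\int h_L(v)\gamma_R(v)\,dv,\qquad
\gamma_R(v):=\Lambda\Big(\bigotimes_{i\in X}a_{(y_i,x_i)}\otimes\bigotimes_{i\in Y}b_{v_i}^{\eps_i}\otimes\tau_R^\eps\Big).
\]

By Lemma \ref{atom}, $\|(\gamma_R(v))_R\|_{\Car}\lesssim A\omega_m$ for every $v,y,x$. This pointwise bound in $v$ yields a Carleson bound in all the variables of $Z$ jointly. Indeed, let $\Omega$ be a finite union of rectangles of $\D_Z$, and let $\Omega_v$ be its section at $v$. If $L\times R\subset\Omega$, then $L\subset\{v:R\subset\Omega_v\}$. Bessel's inequality in $v$ therefore gives
\[
\sum_{L\times R\subset\Omega}|c_{L\times R}|^2\le\int\sum_{R\subset\Omega_v}|\gamma_R(v)|^2\,dv\lesssim(A\omega_m)^2\int|\Omega_v|\,dv=(A\omega_m)^2|\Omega|.
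\]

By Lemma \ref{para}, the absolute value of \eqref{term} is at most a constant times
\[
A\omega_m\int\Big(\frac1{|I_X|}\int_{I_X}H^\eps f(y,\xi)\,dy\Big)\int_{J_X}H^{1-\eps}g(x,\xi)\,dx\,d\xi
\lesssim A\omega_m\int_{\R^{\vec d}}M_X(H^\eps f)\,H^{1-\eps}g,
\]
since each $I_i\cup J_i$ lies in a cube of side $4\ell(I_i)$. (If $Z=\emptyset$, read $H^\eps f=|f|$.) We conclude by Cauchy--Schwarz and the weighted bounds for $M_X$, $H^\eps$ and $H^{1-\eps}$.
\end{proof}

\subsection{Summing the blocks}

In one variable, for a block $\beta$ of level $m$ with root $I\times J$ of side $2^{-j}$, let
\[
G_\beta f:=\chi_{I\cup J}\,\big(E_{j+k_{m+1}}f-\ave{f}_I\big).
\]
By the observation following \eqref{UP},
\begin{equation}\label{local}
U_\beta(f,g)=U_\beta(G_\beta f,G_\beta g).
\end{equation}

\begin{lem}\label{ortho}
For a one-parameter weight $w\in A_2$ and $f\in\F_i$,
\[
\sum_{\beta\text{ of level }m}\|G_\beta f\|_{L^2(w)}^2\lesssim k_{m+1}\|f\|_{L^2(w)}^2 .
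\]
\end{lem}

\begin{proof}
Let $D_If$ be the sum of $\Delta_Lf$ over $L\subset I$ with $\ell(L)>2^{-k_{m+1}}\ell(I)$. Then
\[
|G_\beta f|\le|D_If|+|D_Jf|+|\ave{f}_I-\ave{f}_J|\chi_J .
\]
Each cube occurs in boundedly many roots, and each $L$ occurs in $k_{m+1}$ of the sums $D_I$. Applying (W4) to each $D_If$ and then to $f$ settles the first two terms.

For the third, put $e(L)=\ave{f}_L-\ave{f}_{L^{(1)}}$. Averages of $f$ over large cubes tend to zero, so
\[
\ave{f}_I-\ave{f}_J=\sum_{r\ge0:\ I^{(r)}\ne J^{(r)}}\big(e(I^{(r)})-e(J^{(r)})\big).
\]
If $I\times J$ is a root and $L=I^{(r)}\ne J^{(r)}$, then $I$ lies within distance $3\cdot2^{-r}\ell(L)$ of the boundary of $L$. By (W1), this layer of $L$ has $w$-measure $\lesssim2^{-\eta r}w(L)$. The same applies to $J$, and $w(I)\approx w(J)$. Minkowski's inequality gives
\[
\Big(\sum_{\text{roots}}|\ave{f}_I-\ave{f}_J|^2w(J)\Big)^{1/2}\lesssim\sum_{r\ge0}2^{-\eta r/2}\Big(\sum_L|e(L)|^2w(L)\Big)^{1/2}.
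\]
The last sum over $L$ equals $\sum_L\|\Delta_Lf\|_{L^2(w)}^2\lesssim\|f\|_{L^2(w)}^2$.
\end{proof}

\begin{prop}\label{level}
For $w\in A_2$, $f,g\in\F$, and all $S,\eps,m$,
\[
\sum_{\beta:\ m(\beta)=m}|B_\beta^\eps(f,g)|\lesssim A\lambda_m\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})} .
\]
If the sum is restricted to those $\beta$ with at least one nondiagonal root, then \eqref{B} is not needed for $S\neq\emptyset$.
\end{prop}

\begin{proof}
Let $G_\beta$ act as $G_{\beta_i}$ in each variable $i\notin S$. By \eqref{local}, $B_\beta^\eps(f,g)=B_\beta^\eps(G_\beta f,G_\beta g)$. By (W1), Lemma \ref{ortho} can be applied in one variable after another, which gives
\[
\sum_{\beta:\ m(\beta)=m}\|G_\beta f\|_{L^2(w)}^2\lesssim\Big(\prod_ik_{m_i+1}\Big)\|f\|_{L^2(w)}^2,
\]
and likewise for $g$ and $w^{-1}$. Now use Proposition \ref{one} and Cauchy--Schwarz. The last assertion follows from the last assertion of Lemma \ref{atom}.
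\end{proof}

Take $w=1$ and the standard grid. By \eqref{sumB}, Proposition \ref{level} and \eqref{lambda}, we have $|\pair{Tf}{g}|\lesssim A[\omega]\|f\|_2\|g\|_2$ for standard dyadic step functions. Approximating centers and side lengths by dyadic rationals, and using the continuity of $T$, we get the same bound on $\F$. Hence $T$ is bounded on $L^2$, and \eqref{sumB} holds for all $f,g\in\F$ in every grid.

\subsection{Randomizing the grid}

Call a root $P=I\times J$ \emph{good} if $I^{(2)}=J^{(2)}$. The parents $I^{(1)},J^{(1)}$ are equal or adjacent; let $\nu$ be the number of coordinates in which their centers differ. Put $\theta(P)=2^\nu$ if $P$ is good, and $\theta(P)=0$ otherwise. Let $\theta(\beta)$ be the product of these numbers over the roots of $\beta$.

If the parents have side $2^{-j}$, then all cubes of that side or smaller are determined by $(\sigma_i^l)_{l>j}$. The independent variable $\sigma_i^j$ selects one of the $2^{d_i}$ ways of grouping them into cubes of side $2^{-j+1}$. So the conditional probability that $P$ is good is $2^{-\nu}$.

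Fix $S,\eps,m$ and the side lengths $2^{-j_i-1}$ of the roots. The corresponding tuples $\beta$ and numbers $B_\beta^\eps(f,g)$ are determined by $\sigma_i$ for $i\in S$ and by $(\sigma_i^l)_{l>j_i}$ for $i\notin S$. Conditionally on these, $\theta(\beta)$ has expectation $1$. Since $\theta$ is bounded and Proposition \ref{level} is uniform in the grid, Fubini's theorem and \eqref{sumB} give
\[
\pair{Tf}{g}=\mathbb E_\sigma\sum_{S,\eps}\sum_\beta\theta(\beta)B_\beta^\eps(f,g).
\]
This is the formula of Theorem \ref{Repre}, with
\begin{equation}\label{defS}
\pair{\Sh_\sigma^mf}{g}:=\frac1{CA\lambda_m}\sum_{S,\eps}\ \sum_{\beta:\ m(\beta)=m}\theta(\beta)B_\beta^\eps(f,g).
\end{equation}
By Proposition \ref{level} and (W2), these operators are uniformly bounded on $L^p(w)$, and they have norm at most $1$ on $L^2$ if $C$ is large.

\subsection{Identification of the shifts}

It remains to exhibit the kernels $a_L$. We begin again in one variable.

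\begin{lem}\label{ident}
Let $\beta$ be a block of level $m$ with good root $P=I\times J$, and let $\hat I=I^{(2)}$. Then
\[
U_\beta(f,g)=\sum_{\substack{L\subset\hat I\\ \ell(L)\ge2^{-k_{m+1}}\ell(\hat I)}}\frac1{|L|}\int_L\int_Lf(y)g(x)\,u_{\beta,L}(y,x)\,dy\,dx,
\]
where each value $u_{\beta,L}(y,x)$ is a bounded multiple of an atom of order $k_m$ on $P$. As a function of either $y$ or $x$, $u_{\beta,L}$ has integral zero over $L$ and is constant on the descendants of $L$ of generation $k_{m+1}+2$.
\end{lem}

\begin{proof}
Subtract from $f$ and $g$ their averages on $\hat I$, which does not change $U_\beta(f,g)$, and then apply \eqref{three}. By \eqref{repro}, the term $U_\beta^a$ has the required form with $L=\hat I$. Its kernel is obtained from $4^d\chi_P(y,x)a_{(y,x)}$ by subtracting the average over $\hat I$ in $y$, and then in $x$.

The term $U_\beta^0$ has become $\sum_{J'\in\D_\beta^0}(\ave{f}_{J'}-\ave{f}_{\hat I})\,\chi_I\otimes\Delta_{J'}g$. Telescoping the difference of averages, we write it as
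\[
\sum_{L\subset\hat I}\ \sum_{L'}\big(\ave{f}_{L'}-\ave{f}_L\big)\ \chi_I\otimes\sum_{J'\in\D_\beta^0,\ J'\subset L'}\Delta_{J'}g,
\]
where $L'$ runs over those children of $L$ which contain a cube of $\D_\beta^0$. This forces $\ell(L)\ge2^{-k_{m+1}}\ell(\hat I)$. The innermost sum telescopes as well, and the kernel belonging to $L$ is
\[
\sum_{L'}\big(2^d\chi_{L'}(y)-1\big)\,\chi_{L'\cap J}(x)\ \chi_I\otimes\big(\bar\chi_{J_{k_{m+1}}(x)}-\bar\chi_{J_{k_m}(x)\cap L'}\big).
\]
The tensor product here is twice an atom of order $k_m$, and its integral over $x\in L'\cap J$ vanishes. The first factor has integral zero over $y\in L$. The kernel is constant in $y$ on the children of $L$, and in $x$ on cubes of side $2^{-k_{m+1}-2}\ell(\hat I)$. The term $U_\beta^1$ is symmetric.
\end{proof}

The term $U_{L,\eps}(f,g)$ is given by the same kind of integral over $L\times L$, with kernel $u_L^0=h_L(x)\tau_L^0$ or $u_L^1=h_L(y)\tau_L^1$. Substituting in \eqref{defS} and collecting the terms with the same $L\in\D$, we find
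\[
a_L(x,y)=\frac1{CA\lambda_m|L|}\sum_{S,\eps}\ \sum_{\beta:\ m(\beta)=m}\theta(\beta)\,\Lambda\Big(\bigotimes_{i\notin S}u_{\beta_i,L_i}(y_i,x_i)\otimes\bigotimes_{i\in S}u_{L_i}^{\eps_i}(y_i,x_i)\Big).
\]
Any sequence satisfies $|c_Rh_R|\le\|c\|_{\Car}$, so by Lemma \ref{atom} each value of $\Lambda$ here is $O(A\omega_m)$. For given $L_i$ there are $k_{m_i+1}+1$ choices of $\hat I_i$, and boundedly many good roots for each. Hence $|a_L|\le1/|L|$ if $C$ is large. The complexity is as stated. If $m_i>0$, then $i\notin S$ in all terms, so $a_L$ is cancellative in the $i$-th variable.

To justify the regrouping, note that every term has integral zero in at least one of $x_i,y_i$ for each $i$. For tensor products $f,g$, the terms belonging to $L$ therefore have absolute sum $\lesssim\prod_i\rho_i(L_i)$, where
\[
\rho_i(L_i)=\frac{\|f_i-\ave{f_i}_{L_i}\|_{L^1(L_i)}\|g_i\|_{L^1(L_i)}+\|f_i\|_{L^1(L_i)}\|g_i-\ave{g_i}_{L_i}\|_{L^1(L_i)}}{|L_i|}.
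\]
As in the proof of Lemma \ref{expand}, the sum of $\rho_i$ over the cubes of side $2^{-j}$ is at most $C(f_i,g_i)2^{-|j|}$. The series thus converges absolutely, and Theorem \ref{Repre} is proved.\qed

\begin{rem}
The proof works for any integers $0=k_0<1=k_1<k_2<\cdots$ with $\sum\lambda_m<\infty$. For $\omega(t)=\prod t_s^\delta$, the choice $k_m=m$ recovers the theorem of \cite{Ou}. Indeed, fix $S,\eps$, and in each variable $s\notin S$ project the kernels onto the Haar functions of generations $i_s,j_s\le m_s+2$ below $L_s$. For fixed $(L_s)_{s\notin S}$ this gives an average of paraproducts, of norm $O(1)$ by Lemmas \ref{atom} and \ref{para}, and different $(L_s)_{s\notin S}$ give orthogonal pieces. Summing over $m$, one obtains shifts in the sense of \cite{Ou} with coefficients $\prod_s(1+\max(i_s,j_s))2^{-\delta\max(i_s,j_s)}$.
\end{rem}

\section{$L^2$ bounded operators and the BMO/WBP conditions}\label{bounded}

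For $n\ge2$, boundedness of $T$ on $L^2$ does not imply that of its partial adjoints \cite{Jo}. So the next result is not contained in Corollary \ref{Cor}.

\begin{thm}\label{JF}
Let $\omega$ be a Dini modulus, and let $T$ be an $n$-parameter $\omega$-SIO which is bounded on $L^2$. Then $T$ is bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$. Moreover, \eqref{B} holds, with some constant, for $\eps=(0,\dots,0)$ and $\eps=(1,\dots,1)$ and all $S$.
\end{thm}

\begin{proof}
In this proof constants may also depend on $A$, $[\omega]$ and $\|T\|_{L^2\to L^2}$. The weak boundedness property holds, so we have \eqref{sumB} in any grid $\D$. Let $T_0$ be the part of that sum in which all roots are diagonal, including the terms with $S=[n]$. By Proposition \ref{level} and (W2), $T-T_0$ is bounded on all the spaces $L^p(w)$. In particular $T_0$ is bounded on $L^2$, uniformly in the grid.

In each variable, $T_0$ involves only the terms
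\begin{equation}\label{diag}
\Delta_Lf\otimes\Delta_Lg,\qquad\ave{f}_L\,1\otimes\Delta_Lg,\qquad\ave{g}_L\,\Delta_Lf\otimes1 .
\end{equation}
When $g=h_I$, the first two vanish unless $L=I$, and the third vanishes unless $L\subsetneq I$. Thus $\pair{T_0f}{h_R}=\pair{T_0(\chi_Rf)}{h_R}$ for $f\in\F(\D)$, and by density for $f\in L^2$. Consequently
\begin{equation}\label{perfect}
\pair{T_0f}{h_R}=\pair{T_0(\chi_\Omega f)}{h_R}\qquad\text{for every measurable }\Omega\supset R.
\end{equation}
The same holds for $T_0^*$.

We first prove the unweighted bounds. For $\varphi\ge0$, by \eqref{perfect} and Bessel's inequality,
\[
\int(sT_0f)^2\varphi=\int_0^\infty\sum_{R:\ \ave{\varphi}_R>t}|\pair{T_0f}{h_R}|^2\,dt\lesssim\int_0^\infty\int_{\{M\varphi>t\}}|f|^2\,dx\,dt=\int|f|^2M\varphi .
\]
Taking $\varphi\in L^{(p/2)'}$ and using (W3) and (W4), we see that $T_0$ is bounded on $L^p$ for $2<p<\infty$. So is $T_0^*$, and hence $T_0$ is bounded on $L^p$ for all $1<p<\infty$.

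Next let $1<q\le2$ and $w\in A_1$, that is, $Mw\lesssim w$. Let $\cR_j=\{R\in\D:2^j<\ave{w}_R\le2^{j+1}\}$, and let $s_j$ be the square function restricted to $\cR_j$. For $R\in\cR_j$, the set $F_R=R\cap\{w\le2^{j+2}\}$ has measure at least $|R|/2$, so $\chi_R\le2M\chi_{F_R}$. By the vector-valued estimate in (W3), by \eqref{perfect}, and by the $L^q$ bound just proved,
\begin{align*}
\int(s_jT_0f)^qw&\lesssim\int\Big(\sum_{R\in\cR_j}|\pair{T_0f}{h_R}|^2\frac{\chi_{F_R}}{|R|}\Big)^{q/2}w\le2^{j+2}\int(s_jT_0f)^q\\
&\lesssim2^j\big\|T_0(\chi_{\{Mw>2^j\}}f)\big\|_q^q\lesssim2^j\int_{\{Mw>2^j\}}|f|^q .
\end{align*}
Since $q\le2$, we have $(sT_0f)^q\le\sum_j(s_jT_0f)^q$. By (W4),
\[
\int|T_0f|^qw\lesssim\int|f|^qMw\lesssim\int|f|^qw .
\]
Now let $w\in A_p$. By (W1) there is $1<q<\min(2,p)$ with $w\in A_{p/q}$. Applying (W2) with $p_0=1$ to the pairs $(|T_0f|^q,|f|^q)$ shows that $T_0$, and hence $T$, is bounded on $L^p(w)$.

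We turn to \eqref{B}. If $f=\chi_I$ and $g=h_I$, the only nonzero term in \eqref{diag} is $1\otimes h_I$. So for a finite union $\Omega$ of dyadic rectangles and $R\subset\Omega$,
\[
\pair{T_0\chi_\Omega}{h_R}=\pair{T_0\chi_R}{h_R}=\Lambda(\tau_R^{(0,\dots,0)}).
\]
Bessel's inequality gives \eqref{B} for $S=[n]$ and $\eps=(0,\dots,0)$.

If $S$ and $W$ are both nonempty and $Q\in\D_W$, consider the form $|Q|^{-1}\pair{T(\chi_Q\otimes f)}{\chi_Q\otimes g}$ in the variables of $S$. It is an $|S|$-parameter SIO with constant $A$ for the Dini modulus obtained from $\omega$ by setting $t_i=1$, $i\in W$, because its kernel assumptions are among those of $T$. Its $L^2$ norm is at most that of $T$. The case already proved, applied to this form, gives \eqref{B} for $S$. For $\eps=(1,\dots,1)$, apply the result to $T^*$.
\end{proof}

\begin{cor}\label{iff}
Let $\omega$ be a Dini modulus. An $n$-parameter $\omega$-SIO is an $\omega$-CZO if and only if it satisfies the BMO/WBP assumptions.
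\end{cor}

\begin{proof}
Sufficiency is Corollary \ref{Cor}, applied to each partial adjoint. Conversely, \eqref{B} for a given $\eps$ is the condition with $\eps=(0,\dots,0)$ for a suitable partial adjoint, and Theorem \ref{JF} applies.
\end{proof}

\section{Necessity of the Dini condition}\label{necessity}

We finish by showing that the factor $[\omega]$ in Corollary \ref{Cor} is of the right order, even for convolution operators without paraproduct terms. The example is an elementary one, in which all scales of the kernel oscillate at the same frequency.

\begin{prop}\label{sharp}
Let $\omega$ be a modulus, not necessarily Dini, which is subadditive in each variable. For every $N$ there is a convolution operator $T_N$ with kernel in $C_0^\infty$ which satisfies \eqref{K} and \eqref{B} with a constant $A$ depending only on $\vec d$, and for which
\[
\|T_N\|_{L^2\to L^2}\ge\sum_{k\in\{0,\dots,N\}^n}\omega(2^{-k}).
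\]
In particular, if $[\omega]=\infty$, the hypotheses of Theorem \ref{Repre} give no bound for the $L^2$ norm.
\end{prop}

\begin{proof}
In each factor $\R^d$ choose $\phi\ge0$ in $C_0^\infty(\{1<|x|<2\})$ with integral $1$. For $k\ge0$ let $\psi_k(x)=2^{-kd}\phi(2^{-k}x)e^{\mathrm ix^1}$, where $x^1$ is the first coordinate. Let $T_N$ be convolution with
\[
\sum_{k\in\{0,\dots,N\}^n}\omega(2^{-k})\prod_{i=1}^n\psi_{k_i}(x_i).
\]
Evaluating its Fourier multiplier at the common frequency of the exponentials gives the lower bound.

Since $\psi_k*1$ is constant, all pairings containing a factor $\tau_I^\eps$ vanish. So only $S=\emptyset$ needs to be checked. Integration by parts in $x^1$ gives $|\int_B\psi_k|\lesssim2^{-k}$ for every cube $B$, whence $|\pair{\psi_k*\chi_Q}{\chi_Q}|\lesssim2^{-k}|Q|$. This proves \eqref{B}. The kernel in \eqref{K} is
\[
\sum_k\omega(2^{-k})\prod_{i\in V}\psi_{k_i}(x_i-y_i)\prod_{i\in W}\pair{\psi_{k_i}*\chi_{Q_i}}{\chi_{Q_i}}.
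\]
An admissible difference $\partial_i\psi_{k_i}(x_i-y_i)$ vanishes unless $2^{k_i}\approx|x_i-y_i|$, which leaves boundedly many $k_i$. As $|\psi_k|+|\nabla\psi_k|\lesssim2^{-kd}$, it is $O(|x_i-y_i|^{-d_i}\min(1,2^{k_i}t_i))$. Monotonicity and subadditivity, used in one variable at a time, give
\[
\omega(2^{-k})\prod_{i\in V}\min(1,2^{k_i}t_i)\le2^n\omega(t).
\]
The sums over $k_i$, $i\in W$, are geometric, and \eqref{K} follows.
\end{proof}

\begin{rem}
If $[\omega]=\infty$, taking $N=\infty$ gives a single unbounded operator. Its kernel is bounded and smooth, and the estimates above still hold. The pairings with $1$, understood now as limits over expanding cubes, vanish by $|\int_B\psi_k|\lesssim2^{-k}$ and dominated convergence. After conjugation by a modulation the kernel is nonnegative and not integrable, so the operator is unbounded on $L^2$.
\end{rem}

\end{document}
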